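\documentclass[aps,pra,10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\newcommand{\sect}[1]{Sec.~\ref{#1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal size scaling of adiabatic ramps from isolated atoms to a Mott insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast $M$ isolated bosonic atoms can be transferred adiabatically to a tunnel-coupled Mott insulator with many-body infidelity $\varepsilon$. The optimized ramp of Sturm \emph{et al.} needs a time that grows as a power of $M/\varepsilon$. We construct a monotonic ramp of the trap depth whose duration is of order $\ln(M/\varepsilon)\ln\ln(M/\varepsilon)$. Its error is bounded rigorously for the Bose-Hubbard model on any array of coordination number $z$ with $zJ/U<(3-2\sqrt2)/4$, without an occupation cutoff or a gap assumption. We then prove that this scaling, including the double logarithm, is optimal among all ramp shapes that remain successful when run more slowly or toward weaker tunneling. For small $J/U$ the upper and lower bounds differ asymptotically by less than a factor of seven.
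\end{abstract}

\maketitle

\section{Introduction}

Arrays of individually cooled atoms give access to Hubbard physics without a condensate, and a Bose-Hubbard superfluid has recently been assembled in this way \cite{Eckner}. Tunneling is switched on by lowering the traps. Since heating accumulates during this step, its duration should grow as little as possible with the number of atoms $M$. Sturm, Schlosser, Birkl, and Walser \cite{Sturm} optimized the ramp with a first-order error functional, which scales as $M/\tau^2$ for a duration $\tau$, and tested it numerically for $M\le8$. Numerical optimal control has produced fast ramps for related finite systems \cite{vanFrank,Jensen}.

Smooth switching is known to improve on the $\tau^{-2}$ law \cite{Nenciu,Pedersen}. Errors of the form $\exp(-c\tau/\ln^q\tau)$ with $q>1$ have been obtained for adiabatic phase estimation \cite{Schmidhuber} and for the leading heating error of free fermions \cite{Mo}. For interacting gapped spin systems in $d$ dimensions, local observables obey an adiabatic theorem \cite{BDF}. A recent bound on their error is $\exp(-c\tau^\xi)$ with $\xi<1/(9d+3)$ \cite{BMY}. Certain frustration-free states can be prepared in polylogarithmic depth, given a gap and local control \cite{Ge}. These results do not cover the global fidelity of interacting bosons under a single ramp, and they leave the optimal duration open.

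In this article, we show that the optimal adiabatic time for infidelity $\varepsilon$ is of order $\Lambda\ln\Lambda$, where $\Lambda=\ln(M/\varepsilon)$. To our knowledge both the upper and the lower bound are new. First-order theory with an optimal window function \cite{Martinis} would suggest a time of order $\Lambda$. The additional logarithm is enforced by particle-hole pairs created in high orders of the tunneling.

Section~\ref{sec:model} defines the adiabatic time and states the result. The ramp is constructed and its fidelity is bounded in \sect{sec:upper}. The speed limit is derived in \sect{sec:lower}. We discuss the range of validity in \sect{sec:range} and conclude in \sect{sec:conclusions}. Two estimates that are uniform in $M$ are proved in the appendices.

\section{Adiabatic time of a trap ramp}
\label{sec:model}

\subsection{Bose-Hubbard model}

Consider $M$ bosons on a connected graph of $M$ sites, each with at most $z$ neighbors. In units of the on-site interaction $U$, the Hamilton operator is
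\begin{align}
\hat H(\kappa)&=\hat H_0-\kappa\hat K,\qquad \kappa=J/U,\\
\hat H_0&=\frac12\sum_i\hat n_i(\hat n_i-1),\qquad
\hat K=\sum_j\sum_{i\sim j}\hat a_i^\dagger\hat a_j ,
\end{align}
where $i\sim j$ denotes neighbors. The initial state $\ket{\one}$ has one atom per site, so that $\hat H_0\ket{\one}=0$. For $\kappa>0$ the ground state $\ket{g(\kappa)}$ is unique and has positive Fock amplitudes by the Perron-Frobenius theorem.

The trap depth controls both $J$ and $U$. We therefore measure time by the interaction phase $\theta=\int_0^tU\,\dd t'/\hbar$, which gives $i\partial_\theta\ket\psi=\hat H(\kappa(\theta))\ket\psi$. A curve $\kappa(\theta)$ on $[0,\Theta]$ fixes the depth as a function of time, with laboratory duration
\begin{equation}
\hbar\Theta/U_{\max}\le\tau\le\hbar\Theta/U_{\min}.
\end{equation}

\subsection{Optimal duration}

A \emph{ramp shape} is a piecewise continuous function $f:[0,1]\to[0,1]$. It may have jumps and need not be monotonic. For a target $\lambda'$ and a duration $\Theta$, it defines a ramp and an infidelity,
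\begin{equation}
\kappa(\theta)=\lambda'f(\theta/\Theta),\qquad
\mathcal I=1-|\braket{g(\lambda')}{\psi(\Theta)}|^2 .
\end{equation}
Given $\lambda>0$ and $\varepsilon$, we define the \emph{adiabatic time}
\begin{equation}
\label{eq:def}
\begin{split}
\Theta[f]=\inf\{\Theta_0:\ &\mathcal I\le\varepsilon\text{ for all }\Theta\ge\Theta_0\\
&\text{and all }0<\lambda'\le\lambda\}.
\end{split}
\end{equation}
Thus success has to persist for slower ramps and for weaker tunneling. The optimum is $\Theta_\text{opt}=\inf_f\Theta[f]$, where $f$ may depend on the array, on $\lambda$, and on $\varepsilon$.

The criterion of Ref.~\cite{Sturm} is of this kind. In our variables its intra-band error function reads $2Mz(\dd\kappa/\dd\theta)^2$ on a regular lattice. It selects $f(s)=s$ for every target and duration, and it falls below $\varepsilon$ for $\Theta\ge\lambda\sqrt{2zM/\varepsilon}$.

With the abbreviation
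\begin{equation}
\label{eq:gamma}
\gamma(\lambda)=\sqrt{1-24z\lambda+16z^2\lambda^2},
\end{equation}
our result is the following.

\begin{thm}
Fix $z\ge2$ and $\lambda>0$. Let $\varepsilon\le1/4$ and $\Lambda=\ln(M/\varepsilon)\to\infty$.

(a) If $z\lambda<(3-2\sqrt2)/4$, then
\begin{equation}
\label{eq:upper}
\Theta_\text{opt}\le\Big(\frac{2}{\pi\gamma(\lambda)}+o(1)\Big)\Lambda\ln\Lambda ,
\end{equation}
and the monotonic shape in \eq{eq:ramp} meets this bound.

(b) Suppose that every site has another site at graph distance at least $\Lambda/\ln^2\Lambda$. Then, for any $\lambda$,
\begin{equation}
\label{eq:lower}
\Theta_\text{opt}\ge\Big(\frac{1}{6\ln6}-o(1)\Big)\Lambda\ln\Lambda .
\end{equation}
The $o(1)$ terms depend only on $z$, $\lambda$, and $\Lambda$.
\end{thm}

A ball of radius $r$ contains at most $z^{r+1}$ sites. The condition in (b) therefore holds for every large array if $\varepsilon$ is fixed or is an inverse power of $M$. The ratio of the two constants is $12\ln6/(\pi\gamma)<7/\gamma$.

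\section{Fast transfer to the Mott insulator}
\label{sec:upper}

We continue the ramp to complex times \cite{Hwang} and bound the transfer error by correlations in imaginary time. A related reduction was used for low-temperature lattice fermions in Ref.~\cite{Greenblatt}.

\subsection{Ramp shape}

For $a>0$ and $b\ge1$ we choose
\begin{equation}
\label{eq:ramp}
f(s)=\frac1{\mathcal N}\int_{-a}^{a(2s-1)}
\exp\Big(-b\,\frac{\cosh u}{\cosh a}\Big)\dd u ,
\end{equation}
with $\mathcal N$ fixed by $f(1)=1$. This is a linear ramp with double-exponentially rounded corners. Such functions are familiar from numerical quadrature, where a similar logarithmic loss occurs \cite{Sugihara}.

The function $\kappa(\theta)=\lambda'f(\theta/\Theta)$ is entire. Put
\begin{equation}
Y=\frac{\pi\Theta}{4a},\qquad
\bar\lambda=\lambda\Big(1+\frac{\pi}{2\mathcal N}\Big).
\end{equation}
The point $\theta+iy$ corresponds to $\operatorname{Im}u=\pi y/(2Y)$. For $0\le y\le Y$ the integrand in \eq{eq:ramp} has modulus at most one. Hence
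\begin{equation}
\label{eq:strip}
|\kappa(\theta+iy)|\le\bar\lambda,\qquad 0\le\theta\le\Theta .
\end{equation}
At $u=\pm a+iv$ with $0\le v\le\pi/2$, the modulus is $e^{-b\cos v}\le e^{-b(1-2v/\pi)}$. At the end points $\theta_e=0,\Theta$ this yields
\begin{equation}
\label{eq:ends}
|\kappa(\theta_e+iy)-\kappa(\theta_e)|\le
\frac{\bar\lambda-\lambda}{b}\,e^{-b(1-y/Y)} .
\end{equation}
In the rest of this section we assume $z\bar\lambda<(3-2\sqrt2)/4$ and write $\gamma=\gamma(\bar\lambda)$.

\subsection{States generated in imaginary time}

Let $k(y)$, $y\ge0$, be a piecewise continuous complex function with bounded support and $|k|\le\bar\lambda$. We solve $\partial_y\ket\Psi=\hat H(k(y))\ket\Psi$ with $\ket\Psi=\ket\one$ at large $y$ and denote the value at $y=0$ by $\ket{\Psi[k]}$. The functional derivative $\ket{\Psi_y}=\delta\ket{\Psi[k]}/\delta k(y)$ is obtained by inserting $\hat K$ at $y$.

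The squared norm $\braket{\Psi}{\Psi}$ is an imaginary-time amplitude from $\ket\one$ to $\ket\one$. Its tunneling parameter is $k(-\eta)$ at times $\eta<0$ and $k(\eta)^*$ at times $\eta>0$. Appendix~\ref{app:decay} bounds the connected correlation of two insertions of $\hat K$ in any such amplitude. For insertions at $\eta=\pm y$ it gives
\begin{equation}
\label{eq:speed}
\frac{\braket{\Psi_y}{\Psi_y}}{\braket{\Psi}{\Psi}}
-\frac{|\braket{\Psi}{\Psi_y}|^2}{\braket{\Psi}{\Psi}^2}
\le c_0^2e^{-2\gamma y},
\end{equation}
with $c_0^2=8z^2M/\gamma$.

We measure distances between states by the Fubini-Study angle $\mathcal D$, the arccosine of the modulus of their normalized overlap. It is a unitarily invariant metric. The left side of \eq{eq:speed} is the squared length of the tangent vector $\ket{\Psi_y}$ in this metric. Integration along the straight line between two admissible functions $k$ and $k'$ gives
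\begin{equation}
\label{eq:lipschitz}
\mathcal D(\Psi[k],\Psi[k'])\le
c_0\int_0^\infty|k(y)-k'(y)|\,e^{-\gamma y}\,\dd y .
\end{equation}

\subsection{Fidelity of the ramp}

Let $G(\theta,w)$ be the propagator of $\hat H(\kappa(\cdot))$ from $w$ to $\theta$. It is entire in both arguments because the $M$-particle space is finite dimensional. We compare the true state with
\begin{equation}
\ket{\phi(\theta)}=G(\theta,\theta+iY)\ket\one=\ket{\Psi[k_\theta]},
\end{equation}
where $k_\theta(y)=\kappa(\theta+iy)$ for $y\le Y$ and $k_\theta(y)=0$ otherwise. By \eq{eq:strip} this function is admissible. Differentiating both arguments of $G$ and using $\hat H_0\ket\one=0$, we find
\begin{equation}
\big[i\partial_\theta-\hat H(\kappa(\theta))\big]\ket{\phi(\theta)}
=\kappa(\theta+iY)\ket{\Psi_Y}.
\end{equation}
Since $G(0,\theta)$ is unitary for real $\theta$, \eq{eq:speed} shows that $G(0,\theta)\ket{\phi(\theta)}$ moves with speed at most $c_0\bar\lambda e^{-\gamma Y}$.

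Now let
\begin{equation}
\label{eq:theta0}
\Theta\ge\Theta_0=\frac{4ab}{\pi\gamma},
\end{equation}
which is equivalent to $\gamma Y\ge b$. As $b\ge1$, the product $\Theta e^{-\gamma Y}$ decreases with $\Theta$ in this range. Therefore
\begin{equation}
\label{eq:bulk}
\mathcal D\big(G(\Theta,0)\phi(0),\phi(\Theta)\big)\le c_0\bar\lambda\Theta_0e^{-b}.
\end{equation}

At each end point we replace $k_{\theta_e}$ by the constant $\kappa(\theta_e)$ on $[0,Y]$. With $q=\gamma Y-b\ge0$ one has
\begin{equation}
\int_0^Ye^{by/Y-\gamma y}\,\dd y=\frac{q+b}{\gamma}\,\frac{1-e^{-q}}{q}
\le\frac{2b}{\gamma}.
\end{equation}
By Eqs.~\eqref{eq:ends} and \eqref{eq:lipschitz}, each replacement costs an angle of at most $2c_0(\bar\lambda-\lambda)e^{-b}/\gamma$.

At $\theta_e=0$ the resulting state is $\ket\one$. At $\theta_e=\Theta$ it is $e^{-Y\hat H(\lambda')}\ket\one$. Increasing $Y$ to infinity in the latter state produces the ray of $\ket{g(\lambda')}$, because $\braket{g(\lambda')}{\one}>0$. By \eq{eq:lipschitz} this costs at most $c_0\lambda e^{-b}/\gamma$.

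We add these three angles to \eq{eq:bulk} and use $\mathcal I=\sin^2\mathcal D\le\mathcal D^2$. The result is
\begin{equation}
\label{eq:error}
\mathcal I\le\frac{8M(z\bar\lambda)^2}{\gamma}
\Big(\Theta_0+\frac4\gamma\Big)^2e^{-2b}.
\end{equation}
This bound is not asymptotic. It holds for every $M$, every $\Theta\ge\Theta_0$, and every $0<\lambda'\le\lambda$.

\subsection{Particle number scaling}

We choose
\begin{equation}
b=\tfrac12\Lambda+2\ln\Lambda,\qquad \cosh a=b\ln\Lambda .
\end{equation}
The integrand in \eq{eq:ramp} is then at least $1/e$ wherever $\cosh u\le\ln\Lambda$. Hence $\mathcal N\to\infty$ and $\bar\lambda\to\lambda$, so the assumption on $\bar\lambda$ holds for large $\Lambda$. Since $a=\ln\Lambda+O(\ln\ln\Lambda)$, the duration $\Theta_0$ equals the right side of \eq{eq:upper}. Equation~\eqref{eq:error} gives $\mathcal I=O(\varepsilon\Lambda^{-2}\ln^2\Lambda)$, which is below $\varepsilon$ for large $\Lambda$. This proves part (a).

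\section{Limit on the ramp speed}
\label{sec:lower}

Let $f$ be any shape with finite adiabatic time, and fix $T_0>\max\{1,\Theta[f]\}$. We use the notation
\begin{equation}
\delta=e^{-L}=4\sqrt{\varepsilon/M},\qquad
x_0=\min\Big\{\lambda,\frac1{200z^3}\Big\},
\end{equation}
so that $L=\Lambda/2-\ln4$. Throughout, $L$ is large and $n$ is an integer with $1\le n\le L/\ln^2L$. By assumption, every site $i$ has a partner $j(i)$ at distance $n$.

We will apply the two-constants theorem \cite{Ransford} twice. It concerns a holomorphic function that is bounded by $m_1$ in a domain and by $m_0$ on part of its boundary. At a point where that part has harmonic measure $\omega$, the function is bounded by $m_0^\omega m_1^{1-\omega}$.

\subsection{Round trip to the atomic limit}

We extend the shape by a hold and a reversed ramp. Thus $f=1$ on $(1,2)$, $f(s)=f(3-s)$ on $[2,3]$, and $f=0$ for $s>3$. With $T=\Theta$ and $x=\lambda'T$, the Schr\"odinger equation becomes
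\begin{equation}
\label{eq:scaled}
i\partial_s\ket{\psi_s}=\big[T\hat H_0-xf(s)\hat K\big]\ket{\psi_s}.
\end{equation}

For $T\ge T_0$ and $0<x\le x_0$ we have $\lambda'\le\lambda$, so $\ket{\psi_1}$ has infidelity at most $\varepsilon$. The Hamilton operator is a real symmetric matrix in the Fock basis. The propagator of the reversed ramp is therefore the transpose of the forward one, and
\begin{equation}
\braket{\one}{\psi_3}=\psi_1^{\mathsf T}e^{-iT\hat H(\lambda')}\psi_1 .
\end{equation}
Split $\psi_1$ into its component along the real vector $g(\lambda')$ and the orthogonal remainder. The cross terms vanish, which gives $|\braket{\one}{\psi_3}|\ge1-2\varepsilon$.

Let $\ket{ij}$ be the Fock state with a hole at $i$, two atoms at $j$, and one atom on every other site. The relative amplitudes
\begin{equation}
\label{eq:A}
A_{ij}(x)=\braket{ij}{\psi_3}/\braket{\one}{\psi_3}
\end{equation}
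satisfy $\sum_{i\ne j}|A_{ij}|^2\le(1-2\varepsilon)^{-2}-1\le16\varepsilon$. By the Cauchy-Schwarz inequality, their average $\bar A=M^{-1}\sum_iA_{ij(i)}$ obeys $|\bar A(x)|\le\delta$ on $[0,x_0]$.

Appendix~\ref{app:analytic} shows that $\bar A$ is holomorphic and bounded by one for complex $|x|\le x_0$. The substitution $x=x_0w^2$ maps the upper half of the unit disk onto this disk slit along $[0,x_0]$. The semicircle has harmonic measure
\begin{equation}
\frac2\pi\arg\frac{1+w}{1-w}\le\frac4\pi\arctan|w|\le2|w| .
\end{equation}
Hence $|\bar A|\le\delta^{1-2/L}=e^2\delta$ on the circle $|x|=x_0/L^2$. By Cauchy's estimate, the $n$th Taylor coefficient of $\bar A$ is at most $e^2\delta(L^2/x_0)^n$ in modulus.

\subsection{Distant particle-hole pairs}

We now compute this coefficient. At least $n$ hops are needed to reach $\ket{ij}$ if $i$ and $j$ are a distance $n$ apart. Exactly $n$ hops do so only if they traverse each bond of a shortest path once, toward $j$, in some order. Every shortest path contributes the same amplitude $x^nR_n(s;T)$.

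The last hop joins two disjoint completed segments of $p$ and $p'$ bonds, with $p+p'=n-1$, and their amplitudes multiply. Its matrix element is $2$ if only $p$ is nonzero, $1$ if only $p'$ is nonzero, and $\sqrt2$ otherwise. Moreover $\hat H_0\ket{ij}=\ket{ij}$. The generating function $R=\sum_{n\ge1}x^nR_n$, formed with paths of all lengths, therefore solves
\begin{align}
\label{eq:riccati}
i\partial_sR&=TR-xf(s)Q(R),\\
Q(R)&=\sqrt2+3R+\sqrt2R^2,
\end{align}
with $R(0)=0$. This equation is exact for the leading coefficients $R_n$.

The denominator in \eq{eq:A} equals one at $x=0$. The $n$th coefficient of $\bar A$ is thus $R_n(3;T)$ times the mean number of shortest paths, which is at least one. Complex conjugation of \eq{eq:riccati} gives $|R_n(s;-T)|=|R_n(s;T)|$ for real $T$. Consequently,
\begin{equation}
\label{eq:Rsmall}
|R_n(3;T)|\le e^2\delta\,(L^2/x_0)^n\quad\text{for real }|T|\ge T_0 .
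\end{equation}

The case $n=1$ already confirms that the linear shape has a power-law cost. For $f(s)=s$ one finds $|R_1(3;T)|=\sqrt2\,|1-e^{iT}|\,|1-e^{2iT}|/T^2$. This equals $4/T^2$ for $T\equiv\pi/2$ modulo $2\pi$. Hence $\Theta[f]$ is at least of order $(M/\varepsilon)^{1/4}/\Lambda$ for this shape.

\subsection{Growth of the tunneling}

We return to a general shape and show that \eq{eq:Rsmall} limits the growth of $F(s)=\int_0^sf(s')\,\dd s'$. Let $S=\sum_nx^nS_n(s;T)$ be the solution of \eq{eq:riccati} that vanishes at $s=3$,
\begin{equation}
\label{eq:backward}
S(s)=-ix\int_s^3e^{iT(s'-s)}f(s')\,Q(S(s'))\,\dd s' .
\end{equation}

On the unit disk $|Q|<6$. For real $T$ it follows that $|R(s)|\le1$ if $6|x|F(s)\le1$. Likewise, for $\operatorname{Im}T\ge0$ one has $|S|\le1$ if $18|x|\le1$. Cauchy's estimate gives
\begin{align}
|R_n(s;T)|&\le[6F(s)]^n,&&T\text{ real},\\
|S_n(s;T)|&\le18^n,&&\operatorname{Im}T\ge0 .
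\label{eq:Sbound}
\end{align}

Subtracting the equations for $S$ and $R$, we obtain $S(s)-R(s)=-R(3)E$ with
\begin{equation}
E=e^{iT(3-s)}\exp\Big(-ix\!\int_s^3\!f\,[3+\sqrt2(R+S)]\,\dd s'\Big).
\end{equation}
For real $T$ and $|x|\le x_0$ we have $|E|\le e^{18x_0}\le2$, so the $m$th Taylor coefficient of $E$ is bounded by $2x_0^{-m}$. Together with \eq{eq:Rsmall} for the orders $1,\dots,n$, this yields
\begin{equation}
\label{eq:Ssmall}
|S_n(s;T)|\le[6F(s)]^n+4e^2\delta\,(L^2/x_0)^n
\end{equation}
for real $|T|\ge T_0$.

Suppose now that $F(s)\le e^{-L/n}$, which implies $s<2$. Then both terms in \eq{eq:Ssmall} contain a factor $\delta$. The function $S_n(s;\cdot)$ is entire, and in the upper half plane the rays $|T|\ge T_0$ have harmonic measure $1/2$ at $iT_0$. Equations~\eqref{eq:Sbound} and \eqref{eq:Ssmall} give
\begin{equation}
\label{eq:above}
|S_n(s;iT_0)|\le(CL)^ne^{-L/2},
\end{equation}
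where $C$ depends only on $x_0$.

At $T=iT_0$ there is no interference. Iteration of \eq{eq:backward} expresses $i^nS_n$ as a sum of nonnegative terms. We keep only those that do not use the quadratic part of $Q$ and restrict all times to $[s,s+\Delta]$. For every $\Delta>0$ this gives
\begin{equation}
\label{eq:below}
|S_n(s;iT_0)|\ge e^{-T_0\Delta}\,\frac{[F(s+\Delta)-F(s)]^n}{n!}.
\end{equation}

Fix $0<c<1/3$ and set $\Delta=cL/T_0$. Since $(n!)^{1/n}\le L$, Eqs.~\eqref{eq:above} and \eqref{eq:below} imply
\begin{equation}
F(s+\Delta)\le(1+CL^2)\,e^{-(1/2-c)L/n}.
\end{equation}
Because $L/n\ge\ln^2L$, the prefactor is smaller than $e^{(1/3-c)L/n}$ for large $L$. We arrive at
\begin{equation}
\label{eq:step}
F(s)\le e^{-L/n}\ \Longrightarrow\ F(s+\Delta)\le e^{-L/(6n)} .
\end{equation}
Thus, on the way up from zero tunneling, each reduction of the exponent by a factor of six takes an interaction phase $T_0\Delta=cL$.

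We start from $F(0)=0$ and apply \eq{eq:step} with $n=1,6,\dots,6^{r-1}$, where $6^{r-1}\le L/\ln^2L<6^r$. This gives $F(r\Delta)\le e^{-(\ln^2L)/6}$. Due to the hold, $F(s)\ge\min\{s-1,1\}$, and so $r\Delta\le1+o(1)$. Therefore
\begin{equation}
T_0\ge(1-o(1))\,cLr=\Big(\frac{c}{2\ln6}-o(1)\Big)\Lambda\ln\Lambda .
\end{equation}
All estimates are uniform in $f$, and $c<1/3$ is arbitrary. This proves part (b).

\section{Range of validity}
\label{sec:range}

Part (a) covers $U/J\ge47$ on a chain and $U/J\ge94$ on a square lattice. It does not reach the value $U/J=10$ simulated in Ref.~\cite{Sturm}, where only part (b) is proved. The restriction enters solely through the correlation bound of Appendix~\ref{app:decay}. The gain concerns large $M/\varepsilon$, and we do not claim a shorter ramp for eight atoms at percent-level error.

Part (b) relies on the robustness demanded in \eq{eq:def}, since its proof tests the shape at weak targets $\lambda'\le x_0/T$. It does not exclude faster pulses tuned to a single value of $J/U$, or protocols with site-resolved control. The demand on the duration can be relaxed to a window $[T_0,(1+\sigma)T_0]$ with $T_0\ge1$ and fixed $\sigma>0$. The harmonic measure $1/2$ is then replaced by some $\omega(\sigma)>0$. The argument goes through with $c=\omega/2$ and with $\lceil3/\omega\rceil$ in place of $6$, so $T_0$ is still at least of order $\Lambda\ln\Lambda$.

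Both parts refer to the single-band model with the initial state $\ket\one$. Inter-band excitations, light scattering, and imperfect sideband cooling are separate error sources, which were estimated in Ref.~\cite{Sturm}.

\section{Conclusions and outlook}
\label{sec:conclusions}

For $zJ/U<(3-2\sqrt2)/4$, the optimal adiabatic time for assembling a Mott insulator is of order $\ln(M/\varepsilon)\ln\ln(M/\varepsilon)$ in every dimension. A single monotonic ramp, given in closed form, attains this order with the explicit error bound \eqref{eq:error}. No robust ramp shape can remove the double logarithm.

It remains open whether the upper bound extends through the whole Mott phase, and what the exact constant is. Extending the correlation bound of Appendix~\ref{app:decay} would be a route to the first question. For the second, the proof of the speed limit exploits only the beginning of the ramp, whereas the shape \eqref{eq:ramp} spends equal time at both ends.

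\appendix

\section{Decay of correlations in imaginary time}
\label{app:decay}

Let $k(\eta)$ be a piecewise continuous complex function with bounded support and $|k|\le\bar\lambda$. We evolve $\ket\one$ by $\partial_\eta\ket\Psi=-\hat H(k(\eta))\ket\Psi$ from early to late times and call the final overlap with $\ket\one$ the amplitude $Z$. Let $Z_1$, $Z_2$, and $Z_{12}$ be the same amplitude with $\hat K$ inserted at $\eta_1$, at $\eta_2\ge\eta_1$, and at both times.

\begin{prop}
If $\mu=z\bar\lambda<(3-2\sqrt2)/4$ and $\gamma=\gamma(\bar\lambda)$, then $Z\ne0$ and
\begin{equation}
\Big|\frac{Z_{12}}{Z}-\frac{Z_1Z_2}{Z^2}\Big|
\le\frac{8z^2M}{\gamma}\,e^{-\gamma(\eta_2-\eta_1)} .
\end{equation}
\end{prop}

\begin{proof}
We estimate the logarithm of the wave function, as Kirkwood and Thomas did for spin ground states \cite{Kirkwood}.

Represent $\hat a_j^\dagger$ by $\zeta_j$ and $\hat a_j$ by $\partial_{\zeta_j}$, and write the state as $\Phi(\zeta)\prod_j\zeta_j$. Then $\Phi$ is a Laurent polynomial of total degree zero, and its constant term is the overlap with $\ket\one$. With $D_j=\zeta_j\partial_{\zeta_j}$ and $p_j=\sum_{i\sim j}\zeta_i/\zeta_j$, the operators act on $\Phi$ as
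\begin{equation}
\hat H_0=\frac12\sum_jD_j^2,\qquad \hat K=\sum_jp_j(1+D_j).
\end{equation}

For $\chi=\sum_m\chi_m\zeta^m$ on the torus $|\zeta_j|=1$, we use the submultiplicative norm $\|\chi\|=\sum_m|\chi_m|$. It satisfies
\begin{equation}
\label{eq:p}
\|p_j\|\le z,\qquad \sum_j\|D_lp_j\|\le2z .
\end{equation}
Only integer vectors $m$ with $\sum_jm_j=0$ occur. For $m\ne0$ they obey
\begin{equation}
\label{eq:m}
2\le\sum_j|m_j|\le|m|^2=\sum_jm_j^2 .
\end{equation}

Initially $\Phi=1$. As long as $\Phi$ has no zero on the torus, $W=\ln\Phi$ is single valued and real analytic there. Its Fourier coefficients decay exponentially, uniformly on compact time intervals, which justifies the termwise operations below. The functions $v_j=D_jW$ have no constant term. Using $D_lv_j=D_jv_l$, one finds
\begin{align}
\partial_\eta W&=-\frac12\sum_j(D_jv_j+v_j^2)+k\sum_jp_j(1+v_j),
\label{eq:W}\\
\partial_\eta v_l&=\mathcal Lv_l+k\sum_j(D_lp_j)(1+v_j),
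\label{eq:v}
\end{align}
where
\begin{equation}
\mathcal L=-\frac12\sum_jD_j^2+\sum_jB_jD_j,\qquad B_j=kp_j-v_j .
\end{equation}
The argument has three steps.

\textbf{I.} \emph{The wave function has no zeros.}
Let $\|\cdot\|_*$ be the norm in which each $|\chi_m|$ is replaced by its supremum over times up to $\eta$. It is also submultiplicative. Define
\begin{equation}
\nu(\eta)=\max_l\sum_m\frac{|m|^2}{2}\sup_{\eta'\le\eta}|v_{l,m}(\eta')| .
\end{equation}
By \eq{eq:m}, $\|v_l\|_*\le\nu$ and $\sum_j\|D_jv_l\|_*\le2\nu$.

In \eq{eq:v}, the mode $m$ starts at zero and is damped at the rate $|m|^2/2$. Hence $\frac12|m|^2\sup|v_{l,m}|$ is at most the supremum of the remaining terms in that mode. Summation over $m$ gives
\begin{equation}
\nu\le2\nu(\mu+\nu)+2\mu(1+\nu).
\end{equation}
This excludes the open interval between $\nu_\pm=(1-4\mu\pm\gamma)/4$. Since $\nu$ is continuous and starts at zero, $\nu\le\nu_-\le1/4$.

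In particular $|v_j|\le1/4$, so $\max|\Phi|\le e^{\pi M/4}\min|\Phi|$ on the torus. At the time of a first zero, $\Phi$ would therefore vanish identically. This is impossible because the evolution is invertible. Hence, at all times and with $\beta=\mu+\nu_-=(1-\gamma)/4$,
\begin{equation}
\label{eq:B}
\|B_j\|\le\beta,\qquad\sum_j\|D_lB_j\|\le2\beta .
\end{equation}

If $\partial_\eta\chi=\mathcal L\chi+\rho$, the upper right derivative of the norm obeys
\begin{equation}
\label{eq:contract}
\partial_\eta^+\|\chi\|\le-(1-2\beta)\sum_{m\ne0}|\chi_m|+\|\rho\| .
\end{equation}
Indeed, $|m|^2/2-\beta\sum_j|m_j|\ge1-2\beta$ for $m\ne0$ by \eq{eq:m}.

Beyond the support of $k$, Eqs.~\eqref{eq:v} and \eqref{eq:contract} show that $v_l$ decays exponentially. The nonconstant part of $W$ then tends to zero, and by \eq{eq:W} its constant term converges. As $\Phi$ tends to the constant $Z$, we obtain $Z\ne0$.

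\textbf{II.} \emph{The response to one insertion decays.}
Let $\Phi_\alpha$ be the wave function with $\hat K$ inserted at $\eta_\alpha$, for $\alpha=1,2$. For $\eta\ge\eta_\alpha$ the ratio $\chi_\alpha=\Phi_\alpha/\Phi$ solves $\partial_\eta\chi_\alpha=\mathcal L\chi_\alpha$, with initial value $\sum_jp_j(1+v_j)$. Its derivatives satisfy
\begin{equation}
\partial_\eta D_l\chi_\alpha=\mathcal LD_l\chi_\alpha+\sum_j(D_lB_j)D_j\chi_\alpha
\end{equation}
and have no constant term. By Eqs.~\eqref{eq:B} and \eqref{eq:contract}, $\max_l\|D_l\chi_\alpha\|$ decays at least at the rate $1-4\beta=\gamma$. By \eq{eq:p}, its initial value is at most $2z(1+\nu_-)+2z\nu_-\le3z$. Thus
\begin{equation}
\label{eq:response}
\|D_l\chi_\alpha\|\le3z\,e^{-\gamma(\eta-\eta_\alpha)} .
\end{equation}

\textbf{III.} \emph{Two insertions decorrelate.}
Let $\Phi_{12}$ contain both insertions, and put $\Xi=\Phi_{12}/\Phi-\chi_1\chi_2$ for $\eta\ge\eta_2$. The product rule gives
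\begin{align}
\Xi(\eta_2)&=\sum_jp_jD_j\chi_1(\eta_2),\\
\partial_\eta\Xi&=\mathcal L\Xi-\sum_j(D_j\chi_1)(D_j\chi_2).
\end{align}
Equations~\eqref{eq:contract} and \eqref{eq:response} imply
\begin{equation}
\|\Xi(\eta)\|\le M\Big(3z^2+\frac{9z^2}{2\gamma}\Big)e^{-\gamma(\eta_2-\eta_1)} .
\end{equation}
At late times $\Xi$ converges to $Z_{12}/Z-Z_1Z_2/Z^2$. The claim follows because $\gamma\le1$.
\end{proof}

\section{Analyticity of the pair amplitudes}
\label{app:analytic}

Here we consider \eq{eq:scaled} on $0\le s\le3$, with $0\le f\le1$, real $T$, and complex $x$. The proof is a polymer expansion \cite{Kotecky}, as used for return amplitudes of spin systems in Ref.~\cite{Wild}. Number conservation takes the place of a bound on the local dimension.

\begin{prop}
For $|x|\le1/(200z^3)$ the amplitude $\braket{\one}{\psi_3}$ is nonzero, and $|A_{ij}(x)|\le1$ for all $i\ne j$.
\end{prop}

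\begin{proof}
We give each bond its own variable in place of $x$ and sort the Dyson series by the set of bonds that occur. Each contribution factorizes over the connected components of this set.

\textbf{I.} \emph{Weight of a component.}
A connected set $X$ of $q$ bonds covers a set $V(X)$ of at most $q+1$ sites, and thus at most $q+1$ atoms. If its bond variables have modulus at most $1/(6z)$, the tunneling operator on $X$ has norm at most $(q+1)/6$. In the interaction picture, every transition amplitude of this subsystem is then bounded by $e^{(q+1)/2}\le e^q$.

The terms containing every bond of $X$ are obtained by inclusion and exclusion from $2^q$ such amplitudes. With all variables equal to $x$, their sum $w(X)$ vanishes to order $q$. The Schwarz lemma gives
\begin{equation}
|w(X)|\le(12ez|x|)^q
\end{equation}
for any final Fock state on $V(X)$.

At most $z^{2q}$ connected sets of $q$ bonds cover a given site, since each is traced by a closed walk of $2q$ steps from that site. We also note that $24ez^3|x|\le1/3$.

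\textbf{II.} \emph{Removal of a site.}
Let $Z_V$ be the return amplitude of the subarray on a set $V$ of sites, with $Z_\emptyset=1$. We show by induction on $|V|$ that $Z_V\ne0$ and $|Z_{V\setminus\{i\}}|\le2|Z_V|$ for $i\in V$. Separating the component that covers $i$ gives
\begin{equation}
Z_V=Z_{V\setminus\{i\}}+\sum_{X:\,i\in V(X)\subseteq V}w(X)\,Z_{V\setminus V(X)} .
\end{equation}
By the induction hypothesis, $|Z_{V\setminus V(X)}|\le2^q|Z_{V\setminus\{i\}}|$. Therefore
\begin{equation}
\Big|\frac{Z_V}{Z_{V\setminus\{i\}}}-1\Big|\le\sum_{q\ge1}(24ez^3|x|)^q\le\frac12 ,
\end{equation}
which completes the induction.

\textbf{III.} \emph{Pair amplitude.}
Each component conserves its atom number. In $\braket{ij}{\psi_3}$ a single component $X$ must therefore cover both $i$ and $j$, while the rest of the array returns to unit filling. By \textbf{II}, the return amplitude of that rest is at most $2^{q+1}|\braket{\one}{\psi_3}|$. Hence $|A_{ij}|\le2\sum_{q\ge1}3^{-q}=1$.
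\end{proof}

\end{document}
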